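\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\T}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\title{Shuffling Aztec Castles One Row at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leoni, Musiker, Neel and Turner showed that every cluster variable produced by a $\tau$-mutation sequence on the dP3 quiver is a weighted sum over the perfect matchings of a subgraph of the dP3 brane tiling, called an \emph{Aztec castle}. We give a short, self-contained proof. All castles are described by one rule: a vertex is kept when six affine functions change sign four times at it. From this rule and a table with six columns, we show that a $\tau$-mutation carries each castle to another castle and preserves its partition function. The theorem follows by induction on the length of the sequence. The proof needs no graphical condensation, no division into cones, and no prior knowledge of the cluster variables or of Aztec dragons.
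\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster variables of Fomin and Zelevinsky \cite{FZ} are defined by a rational recursion, yet they are Laurent polynomials, and one would like to know what their terms count. For the quivers that arise in string theory from toric Calabi--Yau threefolds there is a natural place to look. Such a quiver is dual to a periodic bipartite graph, its brane tiling \cite{FHKVW}, and in several examples the terms are the perfect matchings of finite pieces of that graph. Leoni, Musiker, Neel and Turner \cite{LMNT} established this for a two-parameter family of cluster variables of the del Pezzo 3 quiver. This paper gives a simpler proof of their theorem.

\subsection{Quivers and Brane Tilings}

A \textbf{quiver} is a finite directed graph without loops or $2$-cycles, with a variable at each vertex. The \textbf{mutation} $\mu_v$ replaces the variable $x_v$ by $\bigl(\prod_{v\to w}x_w+\prod_{w\to v}x_w\bigr)/x_v$. It also adds an arrow for each path of length two through $v$, reverses the arrows at $v$, and cancels $2$-cycles.

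The \textbf{dP3 quiver} $Q$ carries variables $x_0,\dots,x_5$, numbered as in \cite{LMNT}. To display its symmetry we rename them
\[
(z_1,z_2,z_3,z_4,z_5,z_6)=(x_0,x_2,x_4,x_1,x_3,x_5)
\]
and read subscripts modulo $6$. The arrows of $Q$ are then $z_{j+1}\to z_j$ and $z_{j+2}\to z_j$.

Its \textbf{brane tiling} $\T$ is drawn on the lattice of equilateral triangles, with one family of lattice lines horizontal. The white vertices are the lattice points, which we call \textbf{hubs}, and the \textbf{centers} of the triangles. The black vertices are the \textbf{midpoints} of the lattice edges. Each midpoint is joined to the two nearest hubs and the two nearest centers. The faces are \textbf{kites}, three in each triangle. The six kites around every hub carry $z_1,\dots,z_6$ counterclockwise, starting with the kite directly below the hub. Rotation by $60^\circ$ about a hub therefore adds $1$ to every subscript. The half-turn is denoted by $\sigma$; it acts on the $x$'s as $(01)(23)(45)$.

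\subsection{$\tau$-mutation Sequences}

Let $\tau_1=\mu_0\mu_1$, $\tau_2=\mu_2\mu_3$ and $\tau_3=\mu_4\mu_5$, so that $\tau_i$ mutates at $z_i$ and $z_{i+3}$. A \textbf{$\tau$-mutation sequence} applies $\tau_{i_1},\tau_{i_2},\dots$ in turn. Its $n$th step produces a variable $y_n$ at the vertex that initially carried $z_{i_n}$, and a variable $y_n'$ at the opposite vertex.

The two vertices mutated by $\tau_i$ are not adjacent, and both have the exchange binomial
\[
E_i=z_{i+1}z_{i+2}+z_{i+4}z_{i+5}.
\]
The eight new arrows cancel in pairs. So $\tau_i$ only reverses the arrows at these two vertices, which is the same as exchanging their names. If we exchange the names back, the quiver is $Q$ again and the cluster $z=(z_1,\dots,z_6)$ has become $\hat\tau_iz$, where
\begin{equation}\label{eq:tau}
\hat\tau_i \text{ replaces } (z_i,\,z_{i+3}) \text{ by } (E_i/z_{i+3},\ E_i/z_i).
\end{equation}

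\subsection{Preliminary Definitions and Earlier Work}

Give each edge of $\T$ the weight $1/(z_jz_{j'})$, where $z_j$ and $z_{j'}$ label its two faces. For a finite induced subgraph $G$, let $w(G)$ be the sum, over the perfect matchings of $G$, of the product of their edge weights. The \textbf{covering monomial} $m(G)$ is the product of the labels of the faces enclosed in or bordering $G$, that is, the faces having an edge in $G$. Put $c(G)=w(G)m(G)$.

Zhang \cite{Zhang} proved that the sequence $123123\ldots$ produces $c(G)$ for the Aztec dragons $G$. The proof for arbitrary $\tau$-mutation sequences in \cite{LMNT} builds on his theorem. It splits the alcoves of an affine Coxeter lattice into twelve regions and introduces two families of castles. For each family it combines a Kuo condensation \cite{Kuo} with a separate identity for covering monomials. Lai and Musiker \cite{LM1} described the castles by hexagonal contours and extended the result to a three-parameter family, again by condensation, with cases according to the shape of the contour.

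Our proof uses urban renewal \cite{Propp} instead, and several of its ingredients are borrowed. Ciucu \cite{Ciucu} counted the matchings of dragons by a reduction of this kind. The closest antecedent is the work of Cottrell and Young \cite{CY}. They observed that renewing all kites of two opposite orientations reproduces $\T$, and they obtained a domino shuffle for dragons; the local move in Figure~\ref{fig:cell} is theirs. Proving a matching formula by removing one mutation at a time from the start of the sequence is an idea of Speyer \cite{Speyer}. Lai and Musiker \cite{LM2} followed contours through urban renewal in order to transfer their theorem to the other toric phases of dP3. Berggren, Borodin and George \cite{BBG} study regions of general periodic graphs that are specified by signed distances to zig-zag paths. What we add is a description of the castles, and a normalization of the weights, in which the shuffle is an exact identity and all shapes of boundary are handled together.

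\subsection{Main Results}

Let $\Lambda=\{p\in\ZZ^3:p_1+p_2+p_3=1\}$, which contains the unit vectors $e_1,e_2,e_3$. Let $r_i$ be the involution of $\Lambda$ that negates $p_i$ and adds $p_i$ to each of the other two coordinates. In Section~\ref{sec:castles} we define an \textbf{Aztec castle} $G(p,\kappa)$ for every $p\in\Lambda$ and $\kappa\in\{0,1\}$. Removing certain forced edges from it gives the \textbf{trimmed castle} $G^\circ(p,\kappa)$.

\begin{theorem}[Main Theorem, \cite{LMNT}]\label{thm:main}
For every $\tau$-mutation sequence $i_1i_2\ldots$ and every $n\ge1$ there is a subgraph $G$ of $\T$ such that
\[
y_n=c(G)\qquad\text{and}\qquad y_n'=c(\sigma G).
\]
More precisely, let
\[
p=r_{i_1}r_{i_2}\cdots r_{i_n}(e_{i_n}),\qquad
\kappa\equiv i_n+\#\{m\le n:i_m=i_n\}\pmod 2 .
\]
If $p$ is not a unit vector, one may take $G=G(p,\kappa)$ or $G=G^\circ(p,\kappa)$. If $p$ is a unit vector, then $y_n$ is an initial variable and one may take a path with three edges.
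\end{theorem}

Section~\ref{sec:castles} describes the castles row by row. Section~\ref{sec:shuffle} proves the one identity on which the theorem rests, and Section~\ref{sec:proof} deduces the theorem. No result from the literature is used in these proofs. Section~\ref{sec:questions} lists two further questions.

\section{Aztec Castles}\label{sec:castles}

\subsection{Sign Notation}

Choose horizontal and vertical coordinates $(s,t)$, scaled so that the hubs are the integer points with $s+t$ even. Put
\[
u_1=t,\qquad u_2=\frac{t-s}2,\qquad u_3=-\frac{t+s}2,\qquad u_{j+3}=-u_j .
\]
The lattice lines are the integer level sets of these functions. Rotation by $60^\circ$ permutes the functions cyclically, and $u_{j-1}+u_{j+1}=u_j$.

Given $p\in\Lambda$ and $\kappa\in\{0,1\}$, choose integers $k_1,\dots,k_6$ such that the functions $\ell_j=u_j+k_j$ satisfy
\begin{equation}\label{eq:sums}
\ell_i+\ell_{i+3}=p_i,\qquad \ell_1+\ell_3+\ell_5=\kappa,\qquad \ell_2+\ell_4+\ell_6=1-\kappa .
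\end{equation}
The left sides are constants. Such a choice exists, and any two choices differ by a translation of $\T$. Note that $\ell_1+\dots+\ell_6=1$.

\begin{definition}\label{def:castle}
At a vertex of $\T$, let $\eps_j$ be the sign of $\ell_j$, where \emph{zero counts as $+$ at a black vertex and as $-$ at a white vertex}. The castle $G(p,\kappa)$ is the subgraph induced by the vertices at which the cyclic sequence $\eps_1,\dots,\eps_6$ changes sign exactly four times.
\end{definition}

Away from the origin, $u_1,\dots,u_6$ are equally spaced values of a nonzero sinusoid, so they change sign twice. The same holds for the $\ell_j$ outside a bounded set, so castles are finite. Rotation by $60^\circ$ takes $G((p_1,p_2,p_3),\kappa)$ to $G((p_3,p_1,p_2),1-\kappa)$. In particular
\begin{equation}\label{eq:sigma}
\sigma G(p,\kappa)=G(p,1-\kappa).
\end{equation}
For the rest of this section let $G=G(p,\kappa)$. A \textbf{triangle of $G$} is a lattice triangle whose center lies in $G$.

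\begin{lemma}\label{lem:hub}
No hub has six sign changes. A hub at which $\ell_j=0$ and $\ell_{j-1},\ell_{j+1}\le0$ does not belong to $G$.
\end{lemma}

\begin{proof}
At a hub all the $\ell_j$ are integers. A counterexample to either statement would have $\ell_j\ge0$ and $\eps_{j+2}=\eps_{j+4}=+$ for some $j$. Then $\ell_j+\ell_{j+2}+\ell_{j+4}\ge2$, contrary to \eqref{eq:sums}.
\end{proof}

\subsection{Rows}

The horizontal lattice lines cut the plane into \textbf{strips}. The vertices on these lines are the integer points, and we call them \textbf{nodes}. Inside a strip there is a center at each $s\in\ZZ$ and a midpoint at each $s\in\ZZ+\half$. We call these midpoints \textbf{joints}. Each triangle has a horizontal \textbf{base} and an opposite \textbf{apex}.

\begin{lemma}\label{lem:rows}
In each strip, the centers and joints of $G$ are those whose coordinate $s$ lies in an interval, called a \textbf{row} of $G$. A nonempty row has its ends at two distinct joints, and each end may be open or closed. Moreover:
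\begin{enumerate}
\item[(a)] A row with two closed ends has length at least $3$. A row with two open ends has length $1$ only if $p$ is a unit vector.
\item[(b)] Each end lies on a line $\ell_j=0$ and has $\eps_{j-1}=\eps_{j+1}$. The end is closed exactly when this common sign is $-$. In that case the row lies on the side $\ell_j>0$, and neither hub adjacent to the end belongs to $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The signs are constant inside each triangle, so we may compute them on the midline of the strip, where $t\in\ZZ+\half$. There $\ell_1$ and $\ell_4$ are constants in $\ZZ+\half$, and
\[
2\ell_j=\lambda_j-s\quad(j=2,3),\qquad 2\ell_j=s-\lambda_j\quad(j=5,6),
\]
where the $\lambda_j$ lie in $\ZZ+\half$ and the differences $\lambda_2-\lambda_3$ and $\lambda_5-\lambda_6$ are odd. Joints are black, so
\begin{equation}\label{eq:signs}
\eps_j=+\iff
\begin{cases}s\le\lambda_j&(j=2,3),\\ s\ge\lambda_j&(j=5,6).\end{cases}
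\end{equation}
Count the sign changes in $\eps_1\eps_2\eps_3\eps_4$ and in $\eps_4\eps_5\eps_6\eps_1$ separately. The total is four exactly when $s$ lies in the set below, where an interval whose endpoints are in the wrong order is empty.
\begin{equation}\label{eq:table}
\begin{array}{c|l}
(\eps_1,\eps_4)&\\ \hline
(-,-)&[\,\min(\lambda_5,\lambda_6),\ \max(\lambda_2,\lambda_3)\,]\\
(+,+)&(\,\min(\lambda_2,\lambda_3),\ \max(\lambda_5,\lambda_6)\,)\\
(+,-)&\text{exactly one of }(\lambda_2,\lambda_3]\text{ and }[\lambda_5,\lambda_6)\\
(-,+)&\text{exactly one of }(\lambda_3,\lambda_2]\text{ and }[\lambda_6,\lambda_5)
\end{array}
\end{equation}
From \eqref{eq:sums} we get
\begin{align*}
(\lambda_3-\lambda_2)+(\lambda_6-\lambda_5)&=2(\ell_4-\ell_1+2\kappa-1),\\
(\lambda_2+\lambda_3)-(\lambda_5+\lambda_6)&=2(1-p_1).
\end{align*}
The first quantity is $\le0$ in the case $(+,-)$ and $\ge0$ in the case $(-,+)$. In these cases, therefore, at most one of the two listed intervals is nonempty.

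Put $\delta=\half(|\lambda_2-\lambda_3|+|\lambda_5-\lambda_6|)\ge1$. In the case $(-,-)$ we have $p_1=\ell_1+\ell_4\le-1$, and the length of the row is $1-p_1+\delta\ge3$. In the case $(+,+)$ we have $p_1\ge1$, and the length is $p_1-1+\delta\ge1$. Equality forces $p_1=\delta=1$ and $\{\lambda_2,\lambda_3\}=\{\lambda_5,\lambda_6\}$. Since $\lambda_2-\lambda_5=2p_2$ is even, it follows that $p=e_1$. This proves (a).

All of (b) except the claim about hubs can be read from \eqref{eq:signs} and \eqref{eq:table}. At a closed end we have $\ell_{j\pm1}\le-\half$. The two adjacent hubs then have $\ell_j=0$ and $\ell_{j\pm1}\le0$, and Lemma~\ref{lem:hub} applies.
\end{proof}

Every midpoint becomes a joint after a rotation. Hence a black vertex of $G$ either has both of its centers in $G$, or is a closed end and has degree one. In the second case its edge is forced, and we call that edge \textbf{pendant}. In particular,
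\begin{equation}\label{eq:inside}
\text{both faces of every edge of $G$ lie in triangles of $G$.}
\end{equation}
By (a), no triangle contains two pendant edges. The trimmed castle $G^\circ$ is obtained from $G$ by deleting both endpoints of every pendant edge.

\subsection{Examples of Aztec Castles}

\begin{example}\label{ex:initial}
Let $k=(1,0,0,0,0,0)$, so that $p=e_1$ and $\kappa=1$. The origin has signs $({+}{-}{-}{-}{-}{-})$. At any other vertex the $u_j$ change sign twice. Adding $1$ to $u_1$ raises this number to four exactly when $u_6,u_1,u_2$ have sign $-$ and $u_1+1$ has sign $+$. This happens at two vertices, the center and the base midpoint of the triangle directly below the origin. So $G(e_1,1)$ is a single edge, the one opposite the kite $z_1$ in that triangle.
\end{example}

\begin{example}
For $k=(0,1,1,-1,0,0)$ we have $p=(-1,1,1)$ and $\kappa=1$. The only nonempty row is $[-\half,\frac52]$, in the strip $-1<t<0$. The trimmed castle is a single kite, labeled $z_4$.
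\end{example}

\subsection{Hexagonal Contours}

This subsection shows that our graphs are the usual castles. It is not used later.

The lines $\ell_1=0,\dots,\ell_6=0$, taken in cyclic order, form a closed \textbf{contour}. Its $j$th side is the segment on which $\ell_j=0$ and $\ell_{j-1}\ell_{j+1}\ge0$. The signed length of this side is the constant $d_j=\ell_{j-1}-\ell_j+\ell_{j+1}$.

\begin{proposition}
If $p$ is not a unit vector, then $G$ is obtained from the vertices inside or on the contour by deleting the black vertices on the sides of positive length and the white vertices on the sides of negative length.
\end{proposition}

\begin{proof}
Off the contour, a vanishing $\ell_j$ has neighbors of opposite signs, so the number of sign changes is locally constant. It is two far away, and the proof of Lemma~\ref{lem:rows} shows that it is never zero or six inside a triangle. Opposite sides do not overlap, because when they are collinear one of them has length zero. So the number jumps by two across each side, which settles all vertices off the contour.

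After a rotation, a midpoint on side $j$ is the end of a row. By Lemma~\ref{lem:rows}(b) it is kept exactly when $d_j<0$. A hub on a negative side is deleted, by Lemma~\ref{lem:hub}. At any other hub of the contour, the sequence $(\ell_j)$ has a run of zeros flanked by positive entries. These are two different entries because $p$ is not a unit vector. Since $\sum\ell_j=1$, some other entry is negative, and there are four sign changes.
\end{proof}

Write $p=(-j,\,i+j+1,\,-i)$ and $\kappa=1-h$. Then
\[
(d_1,\dots,d_6)=(j+h,\ -i-j-h,\ i+h,\ j+1-h,\ -i-j-1+h,\ i+1-h).
\]
So the proposition is the construction of Lai and Musiker \cite{LM1} with third parameter $h\in\{0,1\}$; see also \cite[Section 2.4]{CMN}. The graphs of \cite{LMNT} are the trimmed castles. Comparing side lengths gives the following dictionary, for $i,j\ge0$ and up to symmetries of $\T$. The northeast castle $\gamma_i^j$ has $p=(i+j+1,-i,-j)$, and the southwest castle $\tilde\gamma_{-i}^{-j-1}$ has $p=(-i-j-1,\,i+1,\,j+1)$.

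\section{The Shuffling Theorem}\label{sec:shuffle}

It is convenient to move the covering monomial onto the edges. An edge at a hub keeps its weight $1/(z_jz_{j'})$. An edge at a center is given a new weight: \emph{the label of the kite opposite to it in its triangle}. Let $Z_{p,\kappa}(z)$ be the weighted sum of the perfect matchings of $G(p,\kappa)$ for these weights. By Example~\ref{ex:initial} and rotation,
\begin{equation}\label{eq:base}
Z_{e_i,\kappa}(z)=z_j\qquad\text{when } j\equiv i \ (\mathrm{mod}\ 3)\text{ and } j\equiv\kappa\ (\mathrm{mod}\ 2).
\end{equation}

\begin{theorem}\label{thm:shuffle}
For all $p\in\Lambda$, $\kappa\in\{0,1\}$ and $i\in\{1,2,3\}$,
\[
Z_{p,\kappa}(z)=Z_{r_ip,\kappa}(\hat\tau_iz).
\]
\end{theorem}

By rotation it suffices to treat $i=1$. We superimpose the two castles and compare them strip by strip.

\subsection{The Shuffled Tiling}

Let $\varphi(s,t)=(1-s,t)$, and let $\T'$ be the mirror image $\varphi(\T)$, with its faces carrying the variables $\hat\tau_1z$. The tilings $\T$ and $\T'$ have the same nodes and the same joints. Each node is a hub in one of them and a midpoint in the other. So at each position $s\in\ZZ$ of a strip, one tiling has a triangle pointing up and the other has a triangle pointing down.

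In $\T$, the kite at the apex of a triangle is labeled $z_1$ or $z_4$. Every other kite lies above or below a single joint. The four kites adjacent to an apex kite are arranged as
\[
\begin{pmatrix}z_6&z_2\\ z_3&z_5\end{pmatrix}\text{ around }z_1,
\qquad
\begin{pmatrix}z_2&z_6\\ z_5&z_3\end{pmatrix}\text{ around }z_4 .
\]
These arrays are mirror images of each other. Hence the labels above and below each joint are the same in $\T'$ as in $\T$, and the horizontal edges have the same weights in both tilings. By \eqref{eq:tau}, an apex label $f$ of $\T$ is replaced in $\T'$ by $f'=E_1/f$. In the notation of Figure~\ref{fig:cell},
\begin{equation}\label{eq:exchange}
ff'=a_Lb_R+a_Rb_L .
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,
 wh/.style={circle,draw,fill=white,inner sep=2pt},
 bl/.style={circle,draw,fill=black,inner sep=2pt}]
\begin{scope}
\draw[dotted] (-2,1.5)--(2,1.5) (-2,-1.5)--(2,-1.5);
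\draw[thick] (0,1.5)--(-1.3,0)--(0,-0.6)--(1.3,0)--cycle (0,-0.6)--(0,-1.5);
\node[wh,label=above:$A$] at (0,1.5){};
\node[bl,label=below:$B$] at (0,-1.5){};
\node[bl,label=left:$L$] at (-1.3,0){};
\node[bl,label=right:$R$] at (1.3,0){};
\node[wh] at (0,-0.6){};
\node at (0,0.3){$f$};
\node at (-1.2,0.95){$a_L$};\node at (1.2,0.95){$a_R$};
\node at (-1.2,-0.95){$b_L$};\node at (1.2,-0.95){$b_R$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw[dotted] (-2,1.5)--(2,1.5) (-2,-1.5)--(2,-1.5);
\draw[thick] (0,-1.5)--(-1.3,0)--(0,0.6)--(1.3,0)--cycle (0,0.6)--(0,1.5);
\node[bl,label=above:$A$] at (0,1.5){};
\node[wh,label=below:$B$] at (0,-1.5){};
\node[bl,label=left:$L$] at (-1.3,0){};
\node[bl,label=right:$R$] at (1.3,0){};
\node[wh] at (0,0.6){};
\node at (0,-0.3){$f'$};
\node at (-1.2,0.95){$a_L$};\node at (1.2,0.95){$a_R$};
\node at (-1.2,-0.95){$b_L$};\node at (1.2,-0.95){$b_R$};
\end{scope}
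\end{tikzpicture}
\caption{The same position in $\T$ (left) and $\T'$ (right). The labels $a_L,a_R$ are on the apex side of the triangle of $\T$, and $b_L,b_R$ are on its base side. If that triangle points down, reflect both pictures from top to bottom.}
\label{fig:cell}
\end{figure}

\subsection{The Shuffled Castle}

Let $G=G(p,\kappa)$ be given by $k$, and put
\[
k'=(-k_4,\ 1-k_3,\ 1-k_2,\ -k_1,\ -k_6,\ -k_5).
\]
By \eqref{eq:sums}, $k'$ has parameters $(-p_1,1-p_3,1-p_2)=r_1p$ and $\kappa$. Let $G'\subset\T'$ be the image of its castle under $\varphi$. We must show that $G$ and $G'$ have the same weighted sum of perfect matchings.

\begin{lemma}\label{lem:move}
The graphs $G$ and $G'$ have the same nodes. In each strip, the row of $G'$ is obtained from the row of $G$ as follows: a closed end moves one unit inward and becomes open, and an open end moves one unit outward and becomes closed. Empty rows stay empty.
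\end{lemma}

\begin{proof}
The functions $(u_j+k_j')\circ\varphi$ for $j=4,3,2,1,6,5$ are, in this order,
\begin{equation}\label{eq:new}
-\ell_1,\quad \half-\ell_2,\quad \half-\ell_3,\quad -\ell_4,\quad \half-\ell_5,\quad \half-\ell_6 .
\end{equation}
So $G'$ consists of the vertices of $\T'$ at which \eqref{eq:new} changes sign four times, with zeros decided by the colors in $\T'$.

At a hub of $\T$, every $\ell_j$ is an integer, and the node is black in $\T'$. At any other node, $\ell_1,\ell_4\in\ZZ$, the remaining $\ell_j$ lie in $\ZZ+\half$, and the node is black in $\T$ and white in $\T'$. In both cases the signs of \eqref{eq:new} are exactly $-\eps_1,\dots,-\eps_6$. Hence the nodes agree.

In a strip, the negatives of the signs of \eqref{eq:new} are $\eps_1$, $\eps_4$, and the signs given by \eqref{eq:signs} with $s\le\lambda_j$ replaced by $s<\lambda_j-1$ and $s\ge\lambda_j$ replaced by $s>\lambda_j+1$. Making these replacements in \eqref{eq:table} moves the ends as claimed.
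\end{proof}

\subsection{Weight Relation}

Call the five edges shown on either side of Figure~\ref{fig:cell} the \textbf{cell} of that triangle. The cells partition the non-horizontal edges. For $S\subseteq\{A,B,L,R\}$, let $W(S)$ be the total weight of the matchings of the cell in $\T$ that cover exactly $S$ and the center. Define $W'(S)$ in the same way for $\T'$.

In $\T$, the edges $AL$ and $AR$ have weights $1/(fa_L)$ and $1/(fa_R)$, and the edges from the center to $B,L,R$ have weights $f,b_R,b_L$. For $\T'$, interchange $A$ with $B$, $a$ with $b$, and $f$ with $f'$. Let $S'$ be obtained from $S$ by reversing the membership of both $L$ and $R$. Using \eqref{eq:exchange} in the first and last columns, we find that the nonzero values are
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
S&B&L&R&ABL&ABR&ALR\\
W(S)&f&b_R&b_L&1/a_L&1/a_R&f'/(a_La_R)\\ \hline
S'&BLR&R&L&ABR&ABL&A\\
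W'(S')&f/(b_Lb_R)&a_L&a_R&1/b_R&1/b_L&f'
\end{array}
\]
In every column,
\begin{equation}\label{eq:local}
W(S)=\theta_L\,\theta_R\,W'(S'),\qquad\text{where}\quad
\theta_J=\begin{cases}b_J&\text{if }J\notin S,\\ 1/a_J&\text{if }J\in S.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:shuffle}]
A perfect matching consists of some horizontal edges together with a matching inside each strip. The graphs $G$ and $G'$ have the same nodes and the same weighted horizontal edges. So it suffices to fix a strip and a set $N$ of nodes of $G$ on its boundary, and to prove the following claim: \emph{the matchings inside the strip that cover exactly $N$ and the row have the same total weight in $G$ as in $G'$.}

We may assume the rows are nonempty. By \eqref{eq:inside}, only the cells of the row are involved. By Lemma~\ref{lem:move}, the two rows share a block of consecutive positions, and at each end of the block exactly one row has an \emph{extra} triangle, with a closed end beyond it. By Lemma~\ref{lem:rows}(b), the apex of an extra triangle is absent and its center is matched along the pendant edge. Its cell therefore covers no node and does not cover its inner joint. The weight it contributes is the label at its inner joint on its own base side.

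If the block is empty, each row is a single extra triangle. These two triangles are adjacent and lie in different tilings, so they point the same way. They have the same inner joint, and hence the same weight.

Suppose the block is nonempty. Record the set $S$ covered by each of its cells in $G$. Every joint between two of these cells is covered by exactly one of them. An end joint of the block is covered by the block exactly when the extra triangle at that end belongs to $G$. The sets covered in $G'$ obey the same conditions with $G'$ in place of $G$. Thus replacing every $S$ by $S'$ is a bijection between the possibilities for $G$ and those for $G'$, and it does not change which nodes are covered.

It remains to account for the factors $\theta$ in \eqref{eq:local}. Adjacent triangles point in opposite directions, so the apex side of one is the base side of the other.
\begin{itemize}
\item At a joint between two cells, the cell that covers it contributes the inverse of a label, and the other cell contributes that same label.
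\item At an end joint $J$ where $G$ has the extra triangle, $\theta_J=1/a_J$, and the pendant edge of $G$ has weight $a_J$.
\item At an end joint $J$ where $G'$ has the extra triangle, $\theta_J=b_J$, and the pendant edge of $G'$ has weight $b_J$.
\end{itemize}
So corresponding possibilities have equal weights, which proves the claim.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{Covering Monomial Relation}

We check that $Z$ is the quantity $c$ of the introduction.

\begin{lemma}\label{lem:cover}
If $p$ is not a unit vector and $G=G(p,\kappa)$, then $c(G)=c(G^\circ)=Z_{p,\kappa}(z)$.
\end{lemma}

\begin{proof}
Let $K$ be a kite in a triangle of $G$. If $K$ contains a pendant edge, then its hub is absent by Lemma~\ref{lem:rows}(b). At most one vertex of $K$ survives the trimming, so $K$ has no edge in $G^\circ$.

Suppose that $K$ contains no pendant edge. We show that it has an edge in $G^\circ$. Rotate so that $K$ is an apex kite. By Lemma~\ref{lem:rows}(a), one of its joints lies in $G$. This joint is not a closed end, so it lies in $G^\circ$. If the center of the triangle also lies in $G^\circ$, we are done. Otherwise the pendant edge of the triangle goes to its base midpoint, and it suffices to show that the apex lies in $G$. By Lemma~\ref{lem:rows}(b), rotated, the base midpoint has $\ell_j=0$ and $\ell_{j\pm1}\le-\half$ for some $j$, and the apex has $\ell_j=1$ and $\ell_{j\pm1}\le0$. Some other value at the apex is positive, since otherwise $\sum\ell_j=1$ would make $p$ a unit vector. So the apex has at least four sign changes, and by Lemma~\ref{lem:hub} it has exactly four.

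Together with \eqref{eq:inside}, this shows that $m(G)$ is the product of all labels in the triangles of $G$, and that $m(G^\circ)$ omits exactly the two labels beside each pendant edge. The weights of the pendant edges in $w(G)$ cancel these labels, so $c(G)=c(G^\circ)$.

Finally, a perfect matching of $G$ has exactly one edge at each center. Multiplying the original weight of that edge by the three labels of its triangle gives its new weight. Hence $c(G)=Z_{p,\kappa}(z)$.
\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $z^{(0)}=z$ and $z^{(m)}=\hat\tau_{i_m}z^{(m-1)}$. Let $i=i_n$, and let $\eta$ be the number of $m\le n$ with $i_m=i$. The names of the vertices $z_i$ and $z_{i+3}$ have been exchanged $\eta$ times. So $y_n=z^{(n)}_j$ and $y_n'=z^{(n)}_{j+3}$, where $j=i+3\eta$. Note that $j\equiv\kappa\pmod2$.

Since each $r_{i_m}$ is an involution, Theorem~\ref{thm:shuffle} gives $Z_{q,\kappa}(z^{(m)})=Z_{r_{i_m}q,\kappa}(z^{(m-1)})$ for every $q\in\Lambda$. Starting from \eqref{eq:base}, we obtain
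\[
y_n=Z_{e_i,\kappa}(z^{(n)})=Z_{r_{i_n}e_i,\kappa}(z^{(n-1)})=\dots=Z_{p,\kappa}(z).
\]
In the same way $y_n'=Z_{p,1-\kappa}(z)$. If $p$ is not a unit vector, Lemma~\ref{lem:cover} and \eqref{eq:sigma} finish the proof.

If $p$ is a unit vector, then $y_n$ and $y_n'$ are opposite initial variables, by \eqref{eq:base}. Take a hub $P$, two opposite midpoints $M,M'$ adjacent to it, and a center $C$ adjacent to $M$. The path $G=CMPM'$ has one perfect matching and borders five faces. The two matched edges cancel four of their labels. Thus $c(G)$ is the label of the kite on the edge $MP$ that does not contain $C$. Choose the path so that this label is $y_n$. Then $c(\sigma G)=y_n'$.
\end{proof}

The shuffle also explains why the number of perfect matchings is a power of two, which was deduced in \cite{LMNT} from a factorization of the cluster variables.

\begin{corollary}
For $p\in\Lambda$ put $\nu(p)=\half(p_1^2+p_2^2+p_3^2-1)$. Then $G(p,\kappa)$ has $2^{\nu(p)}$ perfect matchings.
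\end{corollary}

\begin{proof}
Set $z_{i+3}=z_i$ for all $i$. We claim that $Z_{p,\kappa}=2^{\nu(p)}z_1^{p_1}z_2^{p_2}z_3^{p_3}$; the count follows by setting every variable to $1$. The claim holds for unit vectors. Any other $p$ has some $p_i<0$, and then $0\le\nu(r_ip)=\nu(p)+p_i<\nu(p)$. Since $\hat\tau_i$ now replaces $z_i$ by $2z_{i+1}z_{i+2}/z_i$, Theorem~\ref{thm:shuffle} carries the claim from $r_ip$ to $p$.
\end{proof}

\section{Further Questions}\label{sec:questions}

\begin{problem}
The three-parameter family of \cite{LM1} corresponds to letting $\kappa$ be any integer. Six sign changes can then occur, and the contour can cross itself. Can the row-by-row argument be extended to these castles, including the self-intersecting ones?
\end{problem}

\begin{problem}
Chiang, Musiker and Nguyen \cite{CMN} determined the minimal matchings that govern the version of Theorem~\ref{thm:main} with principal coefficients. Can their result be recovered by following a minimal matching through the bijection $S\mapsto S'$?
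\end{problem}

\end{document}
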